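\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb A} \nc{\BC}{\mathbb C} \nc{\BN}{\mathbb N}
\nc{\BP}{\mathbb P} \nc{\BQ}{\mathbb Q} \nc{\BR}{\mathbb R}
\nc{\BZ}{\mathbb Z}
\nc{\CD}{\mathcal D} \nc{\CI}{\mathcal I} \nc{\CL}{\mathcal L}
\nc{\CM}{\mathcal M} \nc{\CO}{\mathcal O} \nc{\CP}{\mathcal P}
\nc{\FM}{\mathcal{FM}} \nc{\fg}{\mathfrak g} \nc{\fn}{\mathfrak n}
\nc{\Mod}{\operatorname{Mod}} \nc{\Hom}{\operatorname{Hom}}
\nc{\Spe}{\operatorname{Sp}} \nc{\ch}{\operatorname{ch}}
\nc{\st}{\operatorname{st}} \nc{\Sing}{\operatorname{Sing}}
\nc{\ad}{\operatorname{ad}} \nc{\Lim}{\operatorname{Lim}}
\nc{\vmu}{{\vec\mu}} \nc{\eps}{\varepsilon} \nc{\dpar}{\partial}
\nc{\lra}{\longrightarrow} \nc{\iso}{\overset{\sim}{\lra}}

\begin{document}

\title{Factorizable $\CD$-modules and Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
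\maketitle

\section{Introduction}

\subsection{}
Fix a complex semisimple Lie algebra $\fg$ and a number
$\kappa\in\BC\setminus\BQ$. By Drinfeld \cite{dr}, the
Knizhnik--Zamolodchikov (KZ) equations turn the finite dimensional
$\fg$-modules into a braided tensor category $\Mod(\fg)_\kappa$.
Khoroshkin and Schechtman \cite{ks1} built another braided tensor category,
$\FM_\kappa$, from $\CD$-modules on spaces of divisors on the line. Their main
theorem is a tensor equivalence
$$\Phi_\kappa:\ \FM_\kappa\iso\Mod(\fg)_\kappa$$
which commutes with duality. We give a short proof of it, for all $\fg$ and all
$\kappa\notin\BQ$ (Theorem \ref{main}).

Two routes to this theorem are known to us. The one sketched in \cite{ks1}
classifies non-resonant $\CD$-modules on an arrangement by quivers, computes
specialization and duality in terms of quivers (see \cite{ks2}, \cite{kv}), and
then translates factorizable quivers into $\fg$-modules. The other passes
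through the quantum group, combining the theory of factorizable sheaves
\cite{bfs} with the Kazhdan--Lusztig equivalence \cite{kl}. Neither quivers nor
quantum groups are used below.

Our argument has three steps. First, a monodromy argument shows that
$\FM_\kappa$ is semisimple, and that its fusion multiplicities are Euler
characteristics. Second, an induction on the degree of a polynomial shows that
the multiplicity spaces are contained in the span of the Schechtman--Varchenko
forms. This bounds their dimensions from above. Third, the upper bound and the
monodromy argument together force the Weyl character formula for the simple
objects, so the bound is attained. Thus the linear independence of the
hypergeometric integrals needs no separate proof. The tensor structure on
$\Phi_\kappa$ is given by integration, and its associativity is Fubini's theorem.

\subsection{}
The forms of Section \ref{forms}, the identities \ref{many}(a),(c), and the
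device of giving each variable its own Chevalley generator are due to
Schechtman and Varchenko \cite{sv}. Commuting differentials and the shuffle
rule are used as in Looijenga \cite{lo}. We reprove what we need from these
papers. The closest earlier result to Corollary \ref{iso} is the theorem of
Looijenga \cite{lo} and Belkale, Brosnan and Mukhopadhyay \cite{bbm}, which
identifies tensor invariants with the image of a map between cohomology groups
with supports. Its proof uses a normal crossing compactification and an
explicit formula for that map. See also \cite{kv}, Corollary 6.11.
Semisimplicity at irrational level is known, cf.\ \cite{bfs}, \cite{ga}, and the
vanishing argument in \ref{exact} is a familiar one for local systems. The
induction in \ref{weyl} is modelled on Freudenthal's recursion and on the
Casimir proof of Weyl's formula \cite{kac}. What we believe to be new is the
third step, and the proof of the equivalence that results from it.

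\subsection{Open questions}
Irrationality of $\kappa$ enters all three steps, and we say nothing about
rational $\kappa$. Finite type enters through the inequalities \ref{weights}.
We do not know whether the third step has an analogue for indefinite Cartan
data.

\subsection{}\label{facts}
All $\CD$-modules are regular holonomic and are identified with perverse
sheaves by the de Rham functor. The $\delta$-module of a point has Euler
characteristic $\chi=1$. Direct images are derived. We use the formal
properties of intermediate extension, Artin's vanishing theorem, the comparison
of de Rham and Betti cohomology, and three further standard facts.

(a) {\em Monodromy} \cite{ve}. Let a circle act on a stratified manifold,
preserving each stratum. Transport around the orbits gives a functorial
automorphism $\theta$ of every constructible complex. It commutes with
restriction to invariant subsets, and is trivial on the stalk at a fixed point.
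If the strata are invariant under a flow contracting the space to a point, the
stalk at that point equals the global cohomology.

(b) {\em Euler characteristics.} For an algebraically constructible complex,
$\chi$ is the sum over the strata of $\chi(\text{stratum})\,\chi(\text{stalk})$,
\cite{di}. The complexified complement of an affine arrangement in $\BR^d$
having a vertex has $\chi=(-1)^d\cdot\#\{\text{bounded chambers}\}$, \cite{za}.

(c) {\em Multiplicities} (\cite{kas}, Chapter IX; \cite{di}). Let $\CP$ be
perverse, and let $m(\CP)\geq0$ be the multiplicity of the cotangent space
$T^*_0$ in its characteristic cycle. Let $\sigma$ be a holomorphic function with
$\sigma(0)=0$, such that $d\sigma(0)$ lies in no component of the singular
support other than $T_0^*$. Then $m(\CP)$ is $\chi$ of the stalk at $0$ minus
$\chi$ of the Milnor fibre of $\sigma$ with coefficients in $\CP$.

\section{The category $\FM_\kappa$}

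This section and the next recall the definitions of \cite{ks1} in their
analytic form, where specialization is restriction to an asymptotic zone.

\subsection{Weights}\label{weights}
Let $I$ be the set of simple roots, $X$ the weight lattice, $X^+$ the set of
dominant weights, $Y=\BZ[I]$ and $Y^+=\BN[I]$. The positive definite product
$\lambda\cdot\mu$ of the Cartan datum is rational on $X$. We normalize the
invariant form $(\,,)$ on $\fg$ so that it induces this product. Let $\rho$ be
the half sum of the positive roots, and put
$c(\lambda)=\lambda\cdot(\lambda+2\rho)$. Thus $c(-i)=0$ for $i\in I$. Let
$L_\mu$ be the irreducible module with highest vector $v_\mu$ of weight $\mu$.
We need two elementary inequalities.

(a) If $\lambda\in X^+$ and $0\neq\nu\in Y^+$, then $c(\lambda+\nu)>c(\lambda)$.

(b) If $\mu\in X^+$ and $\eta\ne\mu$ is a weight of $L_\mu$, then
$\eta\cdot\eta\leq\mu\cdot\mu$, and hence $c(\eta)<c(\mu)$.

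\subsection{The master function}\label{master}
For $\nu\in Y^+$ choose $\pi:J\to I$ with $\sum\pi(j)=\nu$, and let $\Sigma$ be
the group of permutations of $J$ preserving $\pi$. The points of
$\BA^\nu=\BA^J/\Sigma$ are the effective $Y$-valued divisors of degree $\nu$ on
$\BC$. Those supported in $U\subset\BC$ form a subset $U^\nu$.

Let $\BA(K)$ be the space of tuples $z=(z_k)_{k\in K}$ of distinct points. Given
$z$, stratify $\BA^J$ and $\BA^\nu$ by the coincidences among the coordinates
$t_j$ and the points $z_k$. For $\vmu=(\mu_k)\in X^K$ put $t_k=z_k$,
$\eta_k=\mu_k$, $\eta_j=-\pi(j)$, and
$$\Theta=\prod_{\{p,p'\}\subset J\sqcup K}(t_p-t_{p'})^{\eta_p\cdot\eta_{p'}/\kappa},$$
the product being over unordered pairs. Since $c(-i)=0$,

(a) $\Theta$ is homogeneous in $(t,z)$ of degree
$\big(c(\sum\mu_k-\nu)-\sum c(\mu_k)\big)/2\kappa$.

The Cartan module $\CI^\nu_\vmu$ on the open stratum is the skew part of the
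direct image of $\CO\cdot\Theta$. Its top forms are $g\,\Theta\,dt$, with $g$
invariant under $\Sigma$. We let the $dt_j$ commute; with this sign rule the
factorization isomorphisms do not depend on an ordering of $J$. Let
$\CI^{\nu\bullet}_\vmu$ and $\CL^\nu_\vmu$ be the intermediate extensions of
$\CI^\nu_\vmu$ to $(\BC\setminus z)^\nu$ and to $\BA^\nu$. They form families
over $\BA(K)$, and we add a subscript $z$ to specify a fibre. For one weight
$\mu$ we take $z=0$.

\subsection{Factorizable modules}
Let $\gamma\leq\nu$. The functor $\Spe_{\gamma,\nu-\gamma}$ is restriction to
the zone $\{|t|<r\}^\gamma\times\{|t|>r\}^{\nu-\gamma}$. There $\Theta$ is the
product of the master functions for $(\mu,\gamma)$ and
$(\mu-\gamma,\nu-\gamma)$, times a holomorphic unit which equals $1$ when the
inner points are at $0$. This gives the factorization isomorphisms of the
modules $\CI^\bullet$.

A {\em factorizable module} $\CM$ consists of a weight $\mu$, modules $\CM^\nu$
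on $\BA^\nu$ lisse along the strata, and isomorphisms
$$\psi:\ \Spe_{\gamma,\nu-\gamma}\CM^\nu\iso
\CM^\gamma\boxtimes\CI^{\nu-\gamma\,\bullet}_{\mu-\gamma},$$
associative with respect to those of $\CI^\bullet$. One may replace $\mu$ by
$\mu+\gamma$, pushing $\CM^\nu$ forward along the embedding
$\BA^\nu\subset\BA^{\nu+\gamma}$ which adds $\gamma$ at the origin. This does not
change the object, and we omit such direct images from the notation. Once two
objects have the same $\mu$, a morphism is a family of maps commuting with
$\psi$. The cosets of $X/Y$ give separate direct factors of the category.

The category $\FM_\kappa$ consists of the {\em finite} modules, those with
$m(\CM^\nu)=0$ for almost all $\nu$. Verdier duality gives
$D:\FM_\kappa^{\rm opp}\iso\FM_{-\kappa}$.

For each $\lambda\in X$ the modules $\CL^\nu_\lambda$ form a factorizable module
$\CL_\lambda$. Its components are simple, and $\CL^0_\lambda=\delta$. Hence
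$\Hom(\CL_\lambda,\CL_{\lambda'})$ is $\BC$ if $\lambda=\lambda'$, and $0$
otherwise.

\section{The tensor product}

As in \cite{ks1}, a braided tensor structure is a family of local systems of
objects $\otimes_K\CM_k$ on the spaces $\BA(K)$, with associative factorization
isomorphisms $\psi_\tau$ for the surjections $\tau:K\to K'$. A tensor functor
comes with natural isomorphisms of these local systems, compatible with all
$\psi_\tau$.

\subsection{Exterior product}\label{ext}
Take discs $\Delta_k$ about the $z_k$ with disjoint closures, and let $U$ be the
complement of these closures. The open sets
$\prod\Delta_k^{\nu_k}\times U^{\nu_0}$ cover $\BA^\nu$ as the discs and the
degrees vary. On such a set, $(\boxtimes_K\CM_k)^\nu_z$ is the exterior product
of the $\CM_k^{\nu_k}$ and of $\CI^{\nu_0\bullet}$ with weights $\mu_k-\nu_k$.
These pieces are glued by $\psi$, and morphisms are glued in the same way.
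Since intermediate extension is local and commutes with exterior products,
$$(\boxtimes_K\CL_{\mu_k})^\nu_z=\CL^\nu_{\vmu,z}.$$

\subsection{Specialization}\label{collapse}
Let $\tau:K\to K'$ have fibres $K_l$. The functor $\Spe_\tau$ takes nearby cycles
as $\eps\to0$ in the family $z_k=x_{\tau(k)}+\eps y_k$. Choose disjoint discs
$\Delta_l$ about the $x_l$, and let $\eps$ be small. Let $q:\BC\to\BC$ be a
radial map which collapses a smaller disc containing the $l$-th cluster to
$x_l$, is a homeomorphism elsewhere, and is the identity outside the
$\Delta_l$. Homeomorphisms shrinking the smaller discs trivialize the
stratified family and converge to $q$. So, by proper base change, the fibre of
$\Spe_\tau$ at $(x,y)$ is the direct image under $q:\BA^\nu\to\BA^\nu$ of the
fibre at $z$.

The tensor product $\otimes_K\CM_k$ is the specialization of
$\boxtimes_K\CM_k$ for the map of $K$ to a point. In particular,

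(a) $H^\bullet(\BA^\nu,(\otimes_K\CM_k)^\nu_z)
=H^\bullet(\BA^\nu,(\boxtimes_K\CM_k)^\nu_z)$, as local systems on $\BA(K)$.

For general $\tau$, the local description \ref{ext} gives

(b) $q_*(\boxtimes_K\CM_k)_z=\big(\boxtimes_{l\in K'}(\otimes_{K_l}\CM_k)\big)_x$.

Collapsing the points $x_l$ in turn yields the isomorphism $\psi_\tau$ from
$\otimes_K\CM_k$ to $\otimes_{K'}(\otimes_{K_l}\CM_k)$.

\section{Euler characteristics}

Here we express characters through stalks, and prove that $\FM_\kappa$ is
semisimple.

\subsection{}\label{sphere}
For a factorizable module $\CM$, finite or not, put
$$\ch\CM=\sum_\nu m(\CM^\nu)\,e^{\mu-\nu},\qquad
\st\CM=\sum_\nu\chi(\text{stalk of }\CM^\nu\text{ at }0)\,e^{\mu-\nu},$$
and let $R=\st\CL_0$. We have $R=1-\sum_I e^{-i}+\ldots$, since
$\CL_0^i=\BC_{\BA^1}[1]$.

Let the circle rotate the line. By \ref{master}(a), $\theta$ acts on
$\CL^\nu_\mu$ by a scalar, which is $1$ exactly when
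$(c(\mu-\nu)-c(\mu))/2\kappa\in\BZ$. As $\kappa\notin\BQ$, this means
$c(\mu-\nu)=c(\mu)$. By \ref{facts}(a),

(a) {\em $e^\eta$ occurs in $\st\CL_\mu$ only if $c(\eta)=c(\mu)$.}

\subsection{Proposition}\label{euler}
{\em {\rm (a)} $\displaystyle\sum_\nu
\chi(\BA^\nu,(\boxtimes_K\CM_k)^\nu_z)\,e^{\sum\mu_k-\nu}
=R^{1-|K|}\prod_K\st\CM_k$.

{\rm (b)} $\ch\CM=\st\CM/R$.

{\rm (c)} $\ch(\otimes_K\CM_k)_z=\prod_K\ch\CM_k$.}

{\em Proof.} Near a divisor $\nu x$ with $x\notin z$, the module
$\CI^{\nu\bullet}$ looks like $\CL_0^\nu$ near the origin. So $\chi$ of the stalk
at any divisor is a product, with a coefficient of $\st\CM_k$ for each $z_k$ and
a coefficient of $R-1$ for each other point of the support. The space of $n$
ordered distinct points in $\BC\setminus z$ has Euler characteristic
$n!\binom{1-|K|}{n}$. By \ref{facts}(b), the left side of (a) equals
$\prod\st\CM_k\cdot\sum_n\binom{1-|K|}{n}(R-1)^n$. This proves (a).

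For (b), apply \ref{facts}(c) to $\sigma=\sum t_j$. The closure of a stratum
other than the origin is the image of a finite map
$$\varphi:\ (x_1,\ldots,x_n)\longmapsto\nu_0\cdot0+\textstyle\sum\nu_ax_a,
\qquad n\geq1,\ \nu_a\neq0\text{ for }a\geq 1.$$
Conormal vectors to the stratum kill $d\varphi(\dpar_{x_1})$, and so do their
limits at the origin. But $d\sigma$ takes on this vector the value
$|\nu_1|\neq0$, the height of $\nu_1$. So \ref{facts}(c) applies. By homogeneity
we may replace the Milnor fibre by $\sigma^{-1}(1)$.

The tuples of distinct non-zero $x_a$ with $\sum|\nu_a|x_a=1$ form the
complement of a real arrangement in $\BC^{n-1}$. A chamber is bounded exactly
when all $x_a>0$, so there are $n!$ bounded chambers. Counting as in (a),
$$\ch\CM=\st\CM-\st\CM\cdot\sum_{n\geq1}(-1)^{n-1}(R-1)^n=\st\CM/R.$$

Finally, by \ref{collapse}(a) and \ref{facts}(a), the left side of (a) is
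$\st(\otimes_K\CM_k)_z$. So (c) follows from (a) and (b). $\Box$

\subsection{Corollary}\label{nondom}
{\em If $\mu\notin X^+$, then $\CL_\mu$ is not finite.}

{\em Proof.} Let $\mu\cdot i<0$. Then $c(\mu-ni)>c(\mu)$ for $n\geq1$, and
$c(-ni)>0$ for $n\geq2$. Keeping only the terms with $\nu\in\BN i$, we get
$\st\CL_\mu=e^\mu$ and $R=1-e^{-i}$ from \ref{sphere}(a). Hence every
$e^{\mu-ni}$ occurs in $\ch\CL_\mu$. $\Box$

\subsection{Theorem}\label{ss}
{\em Every $\CM\in\FM_\kappa$ is canonically a finite direct sum
$$\CM=\bigoplus_{\lambda\in X^+}E_\lambda(\CM)\otimes\CL_\lambda,\qquad
E_\lambda(\CM)=H^0(\BA^{\mu-\lambda},\CM^{\mu-\lambda}).$$}

We set $E_\lambda=0$ unless $\lambda\in X^+$ and $\mu-\lambda\in Y^+$.

{\em Proof.} Let $Z_\gamma\subset\BA^\nu$ consist of the divisors whose
multiplicity at $0$ is exactly $\gamma$. Consider a simple constituent of
$\CM^\nu$ whose support lies generically in $Z_\gamma$. Its specialization
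$\Spe_{\gamma,\nu-\gamma}$ is a subquotient of $\CM^\gamma\boxtimes\CI^\bullet$
supported on $Z_\gamma$, and $\CI^\bullet$ is simple. So the constituent is
$\CL^{\nu-\gamma}_{\mu-\gamma}$. Applying the exact functor
$\Spe_{\gamma,\nu-\gamma}$ to a composition series, we see that it occurs
precisely when $\delta$ occurs in $\CM^\gamma$. In that case
$\ch\CM\geq\ch\CL_{\mu-\gamma}$ coefficientwise. Since $\CM$ is finite, this
happens for only finitely many $\gamma$, and only when $\mu-\gamma\in X^+$, by
\ref{nondom}.

Put $\lambda=\mu-\gamma$. We claim that
$\CM^\gamma=(E_\lambda\otimes\delta)\oplus\CM'$, where $\delta$ does not occur in
$\CM'$. For $\lambda\notin X^+$ we have just seen this. For $\lambda\in X^+$,
the constituents other than $\delta$ come from $\CL_{\lambda'}$ with
$\lambda'>\lambda$. On them $\theta\neq1$, by \ref{weights}(a) and \ref{sphere}.
So the generalized eigenspaces of $\theta$ give the splitting, and
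$H^\bullet(\BA^\gamma,\CM')=0$ by \ref{facts}(a).

Now add the $Z_\gamma$ to an open subset of $\BA^\nu$ one at a time, in an order
refining $\leq$. Each $Z_\gamma$ is closed when it is added. Near $Z_\gamma$, the
map $\psi$ writes $\CM^\nu$ as the direct sum of
$E_\lambda\otimes\delta\boxtimes\CI^\bullet$ and a module with no constituent
supported on $Z_\gamma$. So the largest submodule supported on $Z_\gamma$ maps
isomorphically onto the largest such quotient. It therefore splits off, and its
unique complement is the intermediate extension from the previous open set.
By induction,
$$\CM^\nu=\bigoplus_\gamma E_{\mu-\gamma}\otimes\CL^{\nu-\gamma}_{\mu-\gamma}.$$
Distinct summands have distinct supports, so $\psi$ respects the decomposition.
A map between intermediate extensions is determined on the dense open part of
the support. There, associativity of $\psi$ says that $\psi$ is the
factorization isomorphism of $\CL_{\mu-\gamma}$. $\Box$

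\section{Logarithmic forms}\label{forms}

The result of this section is the upper bound \ref{span}.

\subsection{}\label{setup}
In \ref{setup}--\ref{many}, $\fg$ may be the contragredient Lie algebra of any
symmetric matrix $(i\cdot i')$. By \cite{kac}, Theorems 2.2 and 2.6, it has a
non-degenerate invariant form with $(e_i,f_{i'})=\delta_{ii'}$, and
$h_i=[e_i,f_i]$ acts on a weight $\eta$ by $i\cdot\eta$. Let $e_\beta,f_\beta$ be
dual homogeneous bases of $\fn_\pm$, and put $Q=\sum f_\beta e_\beta$. The Casimir
operator, equal to $c(\eta)+2Q$ on the weight $\eta$, commutes with $\fg$ on
tensor products of highest weight modules.

Write $f_j=f_{\pi(j)}$. For $S\subset J$ put
$$\omega_S(t)=\sum\frac{f_{j_1}\cdots f_{j_n}}
{(t_{j_1}-t_{j_2})\cdots(t_{j_{n-1}}-t_{j_n})\,t_{j_n}},\qquad\omega_\emptyset=1,$$
the sum being over all orderings of $S$. For $S\neq\emptyset$, let $\ell_S$ be
the same sum without the last factor $t_{j_n}$. For disjoint
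$A,B\subset J\sqcup K$ put
$$b(A,B)=\sum_{p\in A,\ p'\in B}\frac{\eta_p\cdot\eta_{p'}}{t_p-t_{p'}},\qquad
\dpar_A=\sum_{p\in A}\frac{\dpar}{\dpar t_p}.$$
Then $\kappa\,\dpar_A\Theta=b(A,A^c)\,\Theta$, where $A^c$ is the complement in
$J\sqcup K$.

\subsection{Lemma}\label{one}
{\em Let $T\subset J$. Let $k\in K$, with $z_k=0$ and $v=v_{\mu_k}$.

{\rm (a)} $\ell_S$ takes values in $\fn_-$.

{\rm (b)} The coproduct of $\omega_T$ is
$\sum_{T=T'\sqcup T''}\omega_{T'}\otimes\omega_{T''}$.

{\rm (c)} $t_j\,\omega_T=\sum_{j\in S\subset T}\ell_S\,\omega_{T\setminus S}$ for
$j\in T$.

{\rm (d)} For $e\in\fn_+$,
$$e\,\omega_Tv=-\sum_{\emptyset\neq S\subset T}
(e,\ell_S)\ b\big(S,(T\setminus S)\cup\{k\}\big)\ \omega_{T\setminus S}\,v.$$}

{\em Proof.} To a tree on $T\sqcup\{0\}$ attach the product of
$(t_p-t_{p'})^{-1}$ over its edges, where $t_0=0$. Call a linear combination of
such products, with constant vector coefficients, a {\em tree function}. Root
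the tree at $0$. If a vertex $1$ has two children $2,3$, apply the identity
$$\frac1{(t_2-t_1)(t_3-t_1)}=\frac1{(t_2-t_3)(t_3-t_1)}+\frac1{(t_3-t_2)(t_2-t_1)}.$$
It increases the sum of the depths of the vertices. Hence every tree function
is a combination of paths ending at $0$. The operation
$\Lim_jg=\lim_{t_j\to\infty}t_jg$ deletes $j$ from a path that begins with $j$,
and kills the other paths. So the coefficients of the paths are iterated limits,
and for $T\neq\emptyset$ a tree function is determined by its images under the
$\Lim_j$. From the definitions,
$$\Lim_j\omega_T=f_j\,\omega_{T\setminus j},\qquad
\Lim_j\ell_S=[f_j,\ell_{S\setminus j}]\quad(|S|\geq2).$$

(a) With one of its variables as the origin, $\ell_S$ is a tree function. Its
coefficients are iterated brackets.

(b) Both sides are tree functions. On both, $\Lim_j$ gives
$f_j\otimes1+1\otimes f_j$ times the same expression for $T\setminus j$.

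(c) In each term of $\omega_T$, write $t_j$ as the sum of the factors of the
denominator from $j$ onwards. Each summand cuts the path once.

(d) Both sides are tree functions, and both vanish for $T=\emptyset$. Call the
right side $G_T(e)$. Write $[e,f_j]=e'+(e,f_j)h_{\pi(j)}$ with $e'\in\fn_+$, and
apply $\Lim_j$ to $G_T(e)$.
\begin{itemize}
\item The terms with $j\notin S$ give $f_jG_{T\setminus j}(e)$.
\item The term $S=\{j\}$ gives $(e,f_j)\,h_{\pi(j)}\,\omega_{T\setminus j}v$.
\item The other terms give $G_{T\setminus j}(e')$, because
$(e,[f_j,\ell])=(e',\ell)$ for $\ell\in\fn_-$.
\end{itemize}
By induction the total is $ef_j\,\omega_{T\setminus j}v=\Lim_j(e\,\omega_Tv)$.
$\Box$

\subsection{Proposition}\label{many}
Put $V=\otimes_KL_{\mu_k}$, $v=\otimes v_{\mu_k}$ and $\lambda=\sum\mu_k-\nu$.
Define
$$w_J(t;z)=\sum_{J=\sqcup_KJ_k}\ \bigotimes_K\omega_{J_k}(t-z_k),\qquad w=w_Jv.$$
Thus $w$ is a $\Sigma$-invariant function with values in the weight space
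$V_\lambda$. Let $w^{j,k}$ be the sum of the terms of $w$ with $j\in J_k$. Let
$\Omega$ be the tensor dual to the invariant form. The sign $\equiv$ denotes
equality modulo terms $\dpar_j(g\Theta)$, with $j\in J$ and $g$ regular on the
open stratum.

{\em {\rm (a)} $e\,w\,\Theta\equiv0$ for $e\in\fn_+$.

{\rm (b)} If $P(t)$ is a homogeneous polynomial of degree $d$, then
$$P\,(d-Q/\kappa)\,w\,\Theta\equiv\sum_{j,k}z_k\,(\dpar_jP)\,w^{j,k}\,\Theta.$$

{\rm (c)} $\displaystyle\kappa\frac{\dpar}{\dpar z_k}(w\Theta)\equiv
\sum_{l\neq k}\frac{\Omega_{kl}}{z_k-z_l}\,w\,\Theta$.

{\rm (d)} Let $\tau:K\to K'$ be surjective and
$J=J^0\sqcup\bigsqcup_{K'}J^l$. Substitute $z_k=x_{\tau(k)}+\eps y_k$, and
$t_j=x_l+\eps s_j$ for $j\in J^l$. Then $\eps^{|J\setminus J^0|}w_J$ is
holomorphic at $\eps=0$, with value
$$w_{J^0}(t;x)\cdot\bigotimes_{K'}w_{J^l}(s;y).$$
Here the first factor acts through the coproducts.}

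{\em Proof.} (a) Apply \ref{one}(d) in each tensor factor. The functions
$b(S,J_k\cup\{k\})$ add up to $b(S,S^c)$, and $\dpar_S$ kills $\ell_S$ and
$w_{J\setminus S}$. So
\begin{equation}\label{e}
e\,w\,\Theta=-\kappa\sum_{S\neq\emptyset}
\dpar_S\big((e,\ell_S)\,w_{J\setminus S}v\,\Theta\big).
\end{equation}

(b) Put $u_j=\sum_k(t_j-z_k)w^{j,k}=t_jw-\sum_kz_kw^{j,k}$. By \ref{one}(a),(c)
we have $u_j=\sum_{S\ni j}\ell_Sw_{J\setminus S}v$, with $\ell_S$ acting
diagonally. Expand $\ell_S=\sum(e_\beta,\ell_S)f_\beta$. Then (\ref{e}) gives
$\sum_j\dpar_j(u_j\Theta)=-\kappa^{-1}Qw\Theta$. Now expand
$\sum_j\dpar_j(Pu_j\Theta)\equiv0$ by the Leibniz rule, and use
$\sum t_j\dpar_jP=dP$.

(c) Let $w_{\vec J}$ be the term of $w$ indexed by $\vec J=(J_k)$, and put
$\bar J_k=J_k\cup\{k\}$. Since $\dpar_{\bar J_k}$ kills $w_{\vec J}$, the left
side of (c) is congruent to
$\sum_{l\neq k}\sum_{\vec J}b(\bar J_k,\bar J_l)\,w_{\vec J}\,\Theta$. So it
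suffices to prove
$$(z_k-z_l)\sum_{\vec J}b(\bar J_k,\bar J_l)\,w_{\vec J}=\Omega_{kl}w.$$
In the term of $b$ indexed by $(p,p')$, write
$$z_k-z_l=(t_p-t_{p'})-(t_p-z_k)+(t_{p'}-z_l).$$
The first summand gives the product of the weights in the places $k$ and $l$,
which is the Cartan part of $\Omega_{kl}$. By \ref{one}(c), the second gives
$-\sum b(S,\bar J_l)\,\ell_S^{(k)}w_{\vec J}$, summed over non-empty $S$ and
decompositions $\vec J$ of $J\setminus S$. By \ref{one}(a),(d) this is
$\sum f_\beta^{(k)}e_\beta^{(l)}w$. Symmetrically, the third gives
$\sum e_\beta^{(k)}f_\beta^{(l)}w$.

(d) In each term of $w_J$, exactly one edge leaves each $j\in J$. An edge
contributes $\eps^{-1}$ if its ends lie in the same cluster, and is regular
otherwise. So a term survives only if the path to each $z_k$ consists of
elements of $J^0$ followed by elements of $J^{\tau(k)}$. The limit of such a path
is the product of a path to $x_{\tau(k)}$ and a path to $y_k$. Sum over these
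terms and use \ref{one}(b). $\Box$

\subsection{Lemma}\label{exact}
We return to semisimple $\fg$. Fix $z$, and let $N$ be the $\CD$-module on $\BA^J$
of all $g\Theta$, with $g$ regular on the open stratum.

{\em If $\lambda=\sum\mu_k-\nu$ is dominant, then $H^n(\BA^J,\CP)=0$ for every
subquotient $\CP$ of $N$ and every $n\neq0$.}

{\em Proof.} Let $\iota:\BA^J\to(\BP^1)^J$ be the inclusion. Take a boundary
point, and let $S\neq\emptyset$ be the set of its infinite coordinates. On a
small polydisc about this point, let the circle rotate the coordinates $1/t_j$,
$j\in S$. This preserves the strata and fixes the point. With
$\gamma=\sum_S\pi(j)$, the function $\Theta$ is there a holomorphic unit times a
function homogeneous in $(t_j)_{j\in S}$, of degree
$$\big(c(\lambda)-c(\lambda+\gamma)\big)/2\kappa.$$
By \ref{weights}(a) this is not an integer. So $\theta$ is a scalar other than
$1$ on the open stratum. By adjunction and functoriality it is the same scalar
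on $N$, on $\CP$ and on $\iota_*\CP$. Hence the stalk of $\iota_*\CP$ at our
point is zero. Thus $\iota_!\CP=\iota_*\CP$ and $H^n_c=H^n$. By Artin's theorem,
$H^n=0$ for $n>0$ and $H^n_c=0$ for $n<0$. $\Box$

\subsection{}\label{cycles}
Let $\lambda$ be dominant, and put
$H_\lambda(z)=H^0(\BA^\nu,\CL^\nu_{\vmu,z})$. The intermediate extension $\tilde\CL$
of $\CO\cdot\Theta$ is the unique simple submodule of $N$, and
$\CL^\nu_{\vmu,z}$ is the skew part of its direct image. By the lemma, $H^0$ is
exact on subquotients of $N$. Therefore

(a) $H_\lambda(z)=H^0(\tilde\CL)^\Sigma\subset H^0(N)^\Sigma$, and
$\dim H_\lambda(z)=\chi(\BA^\nu,\CL^\nu_{\vmu,z})$.

Here $H^0(N)=N/\sum\dpar_jN$, and $\Sigma$ permutes the variables of $g$ in
$g\Theta$. The space $H^0(N)^\Sigma$ is the top cohomology of the open stratum of
$\BA^\nu$ with coefficients in $\CI^\nu_\vmu$. Hence

(b) every functional on $H_\lambda(z)$ is integration over a compact twisted
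cycle in the open stratum.

Let $\Sing_\lambda\subset V_\lambda$ be the space of vectors killed by $\fn_+$. By
\ref{many}(a), the class of $\xi(w)\Theta$, for $\xi\in V_\lambda^*$, depends only
on the restriction of $\xi$ to $\Sing_\lambda$. We obtain a map
$$\alpha:\ \Sing_\lambda^*\lra H^0(N)^\Sigma.$$

\subsection{Theorem}\label{span}
{\em If $\lambda$ is dominant and $V_\lambda\neq0$, then the image of $\alpha$
contains $H_\lambda(z)$.}

{\em Proof.} We may assume $J\neq\emptyset$. Let $W$ be the space of the
functions $\xi(w)$, $\xi\in V_\lambda^*$. Apply \ref{many}(d) with $\tau$ the
identity and $J^0=\emptyset$, and take iterated limits. This recovers from $w$
all the vectors $\otimes_k(f_{j_1}\cdots f_{j_n}v_{\mu_k})$ of weight $\lambda$.
They span $V_\lambda$, so $W\neq0$.

Let $\fg'$ be the contragredient algebra of the matrix
$(\pi(j)\cdot\pi(j'))_{j,j'\in J}$. It has generators $e'_j,f'_j$ and linearly
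independent simple roots $\alpha_j$. Choose weights $\mu'_k$ with
$\mu_k'\cdot\alpha_j=\mu_k\cdot\pi(j)$. Define $V',w',Q',W'$ as above, using each
simple root once. At fixed $z$ the master function is unchanged up to a
constant.

{\em The $\Sigma$-invariant part of $W'$ is $W$.} The graded dual of an
irreducible highest weight module is spanned by the functionals
$v^*e_{i_1}\cdots e_{i_n}$, where $v^*$ is the coefficient of the highest vector.
So $W'$ is spanned by the values on $w'$ of tensor products of such functionals
for $\fg'$, in which each $j\in J$ is used once. The group $\Sigma$ acts on these
values by permuting the letters. The sum over an orbit is obtained by replacing
each letter $e'_j$ by $\sum_{\pi(j')=\pi(j)}e'_{j'}$, since terms with a repeated
letter vanish on $w'$. On words in distinct $f'_j$, the operator
$\sum_{\pi(j')=i}e'_{j'}$ acts by the same formula as $e_i$ on the corresponding
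words in the $f_j$. So the orbit sums are the values on $w$ of the functionals
$\otimes_k(v^*e_{i_1}\cdots e_{i_n})$, and these span $W$.

{\em The eigenvalues of $Q'$ are rational.} We consider $Q'$ on the weight space
containing $w'$, of weight $\lambda'$ say. An eigenspace of the Casimir operator
is a submodule. If it meets this weight space, it contains a singular vector of
some weight $\lambda'+\sum_{j\in S}\alpha_j$. So each eigenvalue of $2Q'$ has the
form $c(\lambda'+\sum_S\alpha_j)-c(\lambda')\in\BQ$.

Since $W'\neq0$, the submodule of $N$ generated by $W'\Theta$ contains
$\tilde\CL$. Write differential operators with the derivatives on the left. We
see that $H^0(\tilde\CL)$ lies in the span of the classes $Pg\Theta$, where $P$
is a homogeneous polynomial and $g\in W'$. Apply \ref{many}(b) to $\fg'$. If
$d=\deg P>0$, then $d-Q'/\kappa$ is invertible, because $\kappa\notin\BQ$. The
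terms of $w'$ with different $\vec J$ have different weights in the tensor
factors, so the coefficients of $w'^{\,j,k}$ lie in $W'$. Hence $Pg\Theta$ is
congruent to a sum of similar terms of degree $d-1$. By induction,
$H^0(\tilde\CL)$ lies in the image of $W'\Theta$. Now average over $\Sigma$.
$\Box$

\section{Characters}

In this section we show that the bound \ref{span} is attained.

\subsection{Lemma}\label{support}
{\em Let $\mu\in X^+$ and $\beta\in Y^+$. If $\mu-\beta$ is not a weight of
$L_\mu$, then $e^{\mu-\beta}$ does not occur in $\ch\CL_\mu$.}

{\em Proof.} Take $\mu'$ so dominant that $\lambda=\mu+\mu'-\beta$ is dominant,
$\mu'-\beta$ is a weight of $L_{\mu'}$, and $c(\mu'-\gamma)\neq c(\mu')$ for
$0<\gamma\leq\beta$. By \ref{sphere}(a), no $e^{\mu'-\gamma}$ with
$0<\gamma\leq\beta$ occurs in $\st\CL_{\mu'}$. By \ref{euler}(a),(b) and
\ref{cycles}(a), the coefficient of $e^{\mu-\beta}$ in $\ch\CL_\mu$ is therefore
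$\dim H_\lambda(z)$ for $\vmu=(\mu,\mu')$. By \ref{span} it is at most
$\dim\Sing_\lambda$. A singular vector of $L_\mu\otimes L_{\mu'}$ is determined by
its component in $L_\mu\otimes v_{\mu'}$. Here that component has weight
$\mu-\beta$ in $L_\mu$, so it is zero. $\Box$

\subsection{Theorem}\label{weyl}
{\em The series $R$ equals the Weyl denominator
$R_0=\prod_{\alpha>0}(1-e^{-\alpha})$, and $\ch\CL_\mu=\ch L_\mu$ for all
$\mu\in X^+$.}

{\em Proof.} For $\beta\in Y^+$, let $r$ be the coefficient of $e^{-\beta}$ in
$R-R_0$, and $d_\mu$ the coefficient of $e^{\mu-\beta}$ in
$\ch\CL_\mu-\ch L_\mu$. They vanish for $\beta=0$. Let $\beta\neq0$, and assume
by induction that they vanish for all smaller $\beta$ and all $\mu\in X^+$. Then
$r+d_\mu$ is the coefficient of $e^{\mu-\beta}$ in
$$R\ch\CL_\mu-R_0\ch L_\mu.$$
Both products involve only those $e^\eta$ with $c(\eta)=c(\mu)$. For the first
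this follows from \ref{euler}(b) and \ref{sphere}(a), and for the second from
Weyl's formula. Together with \ref{support} this gives two rules:

(a) if $c(\mu-\beta)\neq c(\mu)$, then $r+d_\mu=0$;

(b) if $\mu-\beta$ is not a weight of $L_\mu$, then $d_\mu=0$.

We first show that $r=0$. If $\beta$ is a simple root, both coefficients are
$-1$. Otherwise it suffices to find one $\mu$ to which both rules apply. If
$c(-\beta)\neq0$, take $\mu=0$. If $c(-\beta)=0$, that is,
$\beta\cdot\beta=2\rho\cdot\beta$, then $\beta$ involves at least two simple
roots. Let $\mu$ be the fundamental weight of one of them. Then
$$c(\mu-\beta)-c(\mu)=-2\mu\cdot\beta<0,\qquad
(\mu-\beta)\cdot(\mu-\beta)-\mu\cdot\mu=2(\rho-\mu)\cdot\beta>0.$$
So (a) applies, and by \ref{weights}(b) so does (b).

Now let $\mu\in X^+$ be arbitrary. By \ref{weights}(b), at least one of the two
rules applies to it. Since $r=0$, either one gives $d_\mu=0$. $\Box$

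\subsection{Corollary}\label{iso}
{\em If $\lambda$ and all $\mu_k$ are dominant, then $\alpha$ is an isomorphism
of $\Sing_\lambda^*$ onto $H_\lambda(z)$.}

{\em Proof.} By \ref{cycles}(a), \ref{euler} and \ref{weyl}, $\dim H_\lambda(z)$
is the coefficient of $e^\lambda$ in $R_0\ch V$. By Weyl's formula this is
$\dim\Sing_\lambda$. If $V_\lambda=0$, both spaces vanish. Otherwise apply
\ref{span}. $\Box$

\section{Drinfeld's category and the equivalence theorem}

It remains to recall the tensor structure on $\fg$-modules and to compare the
two sides.

\subsection{}\label{drinfeld}
In $\Mod(\fg)_\kappa$, the local system $\otimes_KV_k$ is given by the connection
$d+\omega_{KZ}$ on the usual tensor product, where
$$\omega_{KZ}=\kappa^{-1}\sum_{\{k,l\}}\Omega_{kl}\,d\log(z_k-z_l).$$
This is the sign convention of \ref{master}, where the generator $\Theta$ has
derivative $(d\log\Theta)\,\Theta$. A local morphism from $\otimes_KL_{\mu_k}$ to
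$L_\lambda$ is thus a function $A(z)\in\Hom_\fg(V,L_\lambda)$ with
$dA=A\,\omega_{KZ}$.

The isomorphisms $\psi_\tau$ are defined by asymptotics. Consider such morphisms
$A_l(y):\otimes_{K_l}L_{\mu_k}\to L_{\lambda_l}$ and
$A_0(x):\otimes_{K'}L_{\lambda_l}\to L_\lambda$. Their composite with $\psi_\tau$ is
the solution $A$ such that, for $z_k=x_{\tau(k)}+\eps y_k$,
\begin{equation}\label{asym}
A(z)=\eps^a\Big(A_0(x)\circ\bigotimes_{K'}A_l(y)+O(\eps)\Big),\qquad
a=\frac{\sum c(\lambda_l)-\sum c(\mu_k)}{2\kappa},
\end{equation}
where $O(\eps)$ is holomorphic and vanishes at $0$. There is exactly one such
solution: the eigenvalues of the residue at $\eps=0$ lie in $\kappa^{-1}\BQ$, so
no two of them differ by a non-zero integer.

Let $D$ denote the contravariant duality on $\fg$-modules. We identify
$DL_\mu$ with $L_\mu$ by the contravariant form for which $v_\mu$ has square $1$.
The operators $\Omega_{kl}$ are self-adjoint for the product of these forms.

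\subsection{Equivalence theorem}\label{main}
{\em For every $\kappa\notin\BQ$, the functor
$$\Phi_\kappa(\CM)=\bigoplus_{\lambda\in X^+}E_\lambda(\CM)\otimes L_\lambda$$
is an equivalence of braided tensor categories
$\FM_\kappa\iso\Mod(\fg)_\kappa$. There is a natural isomorphism
$D\Phi_\kappa\cong\Phi_{-\kappa}D$.}

{\em Proof.} (a) {\em Equivalence and duality.} By \ref{weyl}, $\CL_\lambda$ is
finite for $\lambda\in X^+$. So $\Phi_\kappa$ is an equivalence by \ref{ss}. It
takes $\CL_\lambda$ to $L_\lambda$, and in particular the unit $\CL_0$ to $L_0$. By
\ref{euler}(c), tensor products of finite modules are finite. Since
$E_\lambda(\CM)\otimes\delta$ is the summand of $\CM^{\mu-\lambda}$ supported at the
origin, we have $E_\lambda(D\CM)=E_\lambda(\CM)^*$. With $DL_\lambda=L_\lambda$, this
gives $D\Phi_\kappa\cong\Phi_{-\kappa}D$.

(b) {\em The tensor isomorphisms.} Both categories are semisimple. So it is
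enough to give isomorphisms of local systems
$$\Hom(\otimes_K\CL_{\mu_k},\CL_\lambda)\iso\Hom(\otimes_KL_{\mu_k},L_\lambda),
\qquad u\longmapsto A_u,$$
for dominant $\mu_k$ and $\lambda$, and to check that they respect composition
through $\psi_\tau$.

By \ref{ss}, \ref{collapse}(a) and \ref{ext}, the fibre of the left side at $z$
is $H_\lambda(z)^*$. By \ref{cycles}(b), an element $u$ of it is represented by a
compact cycle $\Gamma$. Put
$$F_u(z)=\int_\Gamma w\,\Theta\,dt.$$
By \ref{iso}, $F_u(z)$ depends only on $u$, and $u\mapsto F_u(z)$ is a bijection
onto $\Sing_\lambda$. A flat family of functionals is locally represented by a
fixed cycle, so $dF_u=\omega_{KZ}F_u$ by \ref{many}(c). Let
$\hat F_u:L_\lambda\to V$ be the $\fg$-map with $v_\lambda\mapsto F_u$, and let
$A_u$ be its adjoint. Then $dA_u=A_u\,\omega_{KZ}$, and $u\mapsto A_u$ is the
required isomorphism. It does not involve an ordering of $K$. For $|K|=1$ it
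takes the identity to the identity.

(c) {\em Compatibility with $\psi_\tau$.} Let
$u=u_0\circ(\otimes u_l)\circ\psi_\tau$, where
$$u_l:\otimes_{K_l}\CL_{\mu_k}\lra\CL_{\lambda_l},\qquad
u_0:\otimes_{K'}\CL_{\lambda_l}\lra\CL_\lambda.$$
We must show that $A_u$ satisfies (\ref{asym}) with $A_l=A_{u_l}$ and
$A_0=A_{u_0}$.

Put $\nu_l=\sum_{K_l}\mu_k-\lambda_l$ and $\nu_0=\sum\lambda_l-\lambda$. Represent
$u_l$ and $u_0$ by compact cycles $\Gamma_l$ and $\Gamma_0$. Take the discs
$\Delta_l$ of \ref{collapse} so small that $\Gamma_0\subset U^{\nu_0}$, where $U$
is the complement of their closures. Take $\eps$ so small that
$x_l+\eps\Gamma_l\subset\Delta_l^{\nu_l}$. Embed $\BA^{\nu_0}$ in $\BA^\nu$ by adding
the divisor $\sum\nu_lx_l$. By \ref{collapse}, the functional $u$ is the
composite
$$H^0(\BA^\nu,\CL^\nu_{\vmu,z})=H^0(\BA^\nu,q_*\CL^\nu_{\vmu,z})
\xrightarrow{\ \boxtimes u_l\ }H^0(\BA^{\nu_0},\CL^{\nu_0}_{\vec\lambda,x})
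\xrightarrow{\ \int_{\Gamma_0}\ }\BC.$$
The open set $O=\prod\Delta_l^{\nu_l}\times U^{\nu_0}$ satisfies $q^{-1}(O)=O$ and
$O\cap\BA^{\nu_0}=U^{\nu_0}$. So $u$ factors through restriction to $O$. On $O$,
by \ref{ext}, the map $\boxtimes u_l$ is the exterior product of the components
$u_l^{\nu_l}$ and the identity of $\CI^{\nu_0\bullet}$. By the K\"unneth formula,
$u$ is integration over
$$\Gamma_0\times\prod_{K'}(x_l+\eps\Gamma_l).$$

Make the substitution of \ref{many}(d) in this integral. By \ref{master}(a),
$\Theta$ becomes $\eps^a$ times the product of the outer and inner master
functions, times a holomorphic unit $1+O(\eps)$. The branches are matched by the
factorization isomorphisms of $\CI$. The form $dt$ contributes
$\eps^{|J\setminus J^0|}$. The cycles are compact, so we may pass to the limit
under the integral sign. Fubini's theorem gives
$$F_u(z)=\eps^a\Big(\int_{\Gamma_0}w_{J^0}(t;x)
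\Big(\bigotimes_{K'}F_{u_l}(y)\Big)\,\Theta_0\,dt+O(\eps)\Big),$$
where $\Theta_0$ is the outer master function and $O(\eps)$ is holomorphic. We
have $F_{u_l}=\hat F_{u_l}(v_{\lambda_l})$, and the $\hat F_{u_l}$ commute with
$\fg$. So the integral is $(\otimes\hat F_{u_l}(y))\,F_{u_0}(x)$. Passing to
adjoints, we get (\ref{asym}). $\Box$

\subsection{Remark}
The functor $\Phi_\kappa$ is the only tensor equivalence taking each
$\CL_\lambda$ to $L_\lambda$, up to tensor isomorphism; compare \cite{nt} for
quantum groups. Indeed, two such equivalences differ by a tensor structure on
the identity functor of $\Mod(\fg)_\kappa$. This is a family of automorphisms
$B_K(z)$ of the KZ connections. They are rational functions, since the
singularities are regular. The order of $B_K$ along a diagonal is an integer
eigenvalue of $-\ad\Omega_{kl}/\kappa$, hence is zero. The same argument with the
Euler vector field shows that the polynomial $B_K$ is constant. The $B_K$ then
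form a symmetric tensor structure on the identity functor of the usual category
of representations of the simply connected group $G$. By Tannaka duality
\cite{dm}, this tensor functor comes from an automorphism of $G$. That
automorphism fixes the class of every irreducible representation, so it is
inner, and the tensor functor is isomorphic to the identity.

Applying this to $D\Phi_{-\kappa}D$, we see that the duality isomorphism in
\ref{main} can be chosen to respect the tensor structures.

\end{document}
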